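\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\one}{\boldsymbol1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Generalized principal eigenvalues by a contact argument]
{Generalized Principal Eigenvalues of Spatially Periodic Nonlocal
Operators by a Contact Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vo and Xin that expresses the
two whole-space generalized principal eigenvalues of the periodic
cooperative operator
$\mathcal L\bphi=\mathcal J*\bphi-\bphi+A(x)\bphi$
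through Dirichlet approximations and exponentially weighted periodic
problems. A super-solution on a large cube is touched from below by a
multiple of $(1-|x|^2/l^2)_+^l$. In the limit, the logarithmic slope of
this function at the contact point gives a minimizing weight. The proof
covers all dimensions, heavy-tailed kernels, and operators without a
principal eigenfunction in one argument. It uses no Harnack inequality
and no approximation of the kernels or coefficients. The required
periodic theory is proved as well.

\medskip
Keywords: Nonlocal dispersal; generalized principal eigenvalue;
cooperative systems; periodic coefficients; contact point.

MSC 2020: 45C05, 47B65, 35P15, 92D25.
\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlocal KPP system
\begin{equation}\label{eq:KPP}
\partial_t\bu=\mathcal J*\bu-\bu+A(x)\bu-\bigl(Q(x)\bu\bigr)\circ\bu,
\qquad t>0,\quad x\in\R^N,
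\end{equation}
for a population of $m$ types that disperse by jumps, convert into one
another, and compete. Here
$\mathcal J=\operatorname{diag}(J_1,\ldots,J_m)$ acts by convolution on
each component, and $\circ$ is the entrywise product. The competition
matrix $Q$ does not appear in the linearization at zero,
\begin{equation}\label{eq:L}
\mathcal L\bphi=\mathcal J*\bphi-\bphi+A(x)\bphi,
\end{equation}
which is the subject of this paper. Let $\Lambda=\{1,\ldots,m\}$ and let
$L_1,\ldots,L_N>0$ be the periods. Our hypotheses are those of Vo and
Xin \cite{VX}.

\smallskip\noindent
(J) Each $J_i$ is a continuous probability density on $\R^N$ with
$J_i(0)>0$, and $J_i(z)=O(|z|^{-N-\delta})$ at infinity for some
$\delta>0$.

\smallskip\noindent
(A) The matrix $A(x)$ is continuous in $x$ and has period $L_j$ in each
variable $x_j$. At every point it is irreducible and has nonnegative
off-diagonal entries.

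\smallskip
Persistence and extinction for \eqref{eq:KPP} are governed by two
generalized principal eigenvalues $\lambda^*$ and $\lambda'$ of
$\mathcal L$. The central spectral theorem of \cite{VX}, Theorem~2.5
there, states that
\begin{equation}\label{eq:formula}
\lambda^*=\lim_{l\to\infty}\lambda(l)
=\min_{\mu\in\R^N}\lambda_L^*(\mu),
\qquad \lambda'=\lambda_L^*(0),
\end{equation}
together with convexity properties of $\lambda_L^*$. Here $\lambda(l)$
is the Dirichlet value on $[-l,l]^N$ and $\lambda_L^*(\mu)$ is the
periodic value with exponential weight $\mu$. We prove this theorem in
full by an elementary argument.

\subsection{Related work}

For periodic elliptic operators, the description of $\lambda^*$ by
exponentially weighted periodic problems goes back to Agmon
\cite{Agmon}. Versions for parabolic equations, cooperative parabolic
systems and graphs are due to Nadin \cite{Nadin}, Girardin and Mazari
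\cite{GM}, and Richter \cite{Richter}. For the two notions of principal
eigenvalue in unbounded domains, see Berestycki and Rossi \cite{BR} and,
in the nonlocal case, Berestycki et~al.\ \cite{BCV}.

A nonlocal operator need not have a continuous principal eigenfunction,
even on the torus. Criteria for existence were found by Coville
\cite{Coville} and Shen and Zhang \cite{SZ}, and for systems by Bao and
Shen \cite{BS}. Wang and Zhang \cite{WZ} proved the equality of the upper
and lower Collatz--Wielandt values by approximating the coefficients.

The only proof of \eqref{eq:formula} under (J) and (A) that we know is
that of \cite{VX}. It first assumes that the kernels have compact
support and that $A$ satisfies a nonintegrability condition. The theory
of Wu et~al.\ \cite{WFLS} then supplies a Harnack inequality, the
convergence of $\lambda(l)$ to $\lambda^*$, and an eigenfunction on
$\R^N$. A sequence of $N$ compactness arguments turns this eigenfunction
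into an exponential times a periodic function. The two extra assumptions
are removed by truncating the kernels and then approximating $A$.
Attainment of the minimum is proved separately, and the periodic theory
is quoted from \cite{BS,WZ}.

Related formulas are known on the line. Du et~al.\ \cite{DFN} treated
scalar operators with constant coefficients. For compactly supported
kernels they built a piecewise exponential sub-solution whose slope runs
through a range of weights, and they reached general kernels by
truncation. Tong and Zhou \cite{TZ} studied heterogeneous scalar
operators with a nonvanishing drift, using a Harnack inequality,
homogenization and cut-offs. Wu et~al.\ \cite{WFLN} treated time-periodic
advective systems with coefficients independent of $x$. In several
dimensions, Piatnitski and Rybalko \cite{PR} described the homogenized
limit of nonlocal Dirichlet spectral problems by a Hamilton--Jacobi
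equation.

Our argument borrows several ideas. A log-concave function with slowly
varying slope is the device of \cite{DFN}. Reading off a slope at a
contact point and passing to a lower limit are standard in the theory of
viscosity solutions \cite{BP,Evans}. The geometric-mean proof of
convexity goes back to Kingman \cite{Kingman} and is also used in
\cite{VX}. The conclusions of Lemma~\ref{lem:periodic} are known
\cite{BS,Coville,WZ}; we prove them with a Doeblin-type lower bound and
the classical resolvent argument of Krein--Rutman theory. Our
contribution is the contact argument for part~(ii) of the theorem. The
log-concave function is not required to be a sub-solution, and it is
chosen without reference to $\mathcal J$ or $A$.

\subsection{Overview of results}

Adding a constant to $\mathcal L$ makes the weighted operators positive;
call them $T_\mu$. The proof has two parts.
\begin{enumerate}
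\item The periodic problem.
Lemma~\ref{lem:periodic} shows that the weighted periodic value can be
read from the growth of $T_\mu^k\one$ at any single point. This gives
the formula for $\lambda'$. The eigenfunctions from the same lemma give
strict convexity.

\item The contact argument.
We touch a Dirichlet super-solution from below and let the cube grow.
Fatou's lemma yields a weight $\mu$ and a super-solution for $T_\mu$ that
is at least $\one$ and is finite at one point. This bounds the growth of
$T_\mu^k\one$ at that point, so
$\lambda_L^*(\mu)\le\lim_l\lambda(l)$. The formula for $\lambda^*$ and the
attainment of the minimum follow together.
\end{enumerate}
The limiting super-solution need not be continuous, periodic or locally
bounded. This is why no Harnack estimate or truncation is needed. Apart
from elementary analysis, we use only the Perron--Frobenius theorem for
matrices. The results of \cite{VX} on eigenmeasures, period limits and
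nonlinear dynamics are not reproved here.

Section~\ref{sec:main} states the theorem and then gives the proofs.

\section{Generalized principal eigenvalues}\label{sec:main}

\subsection{Main results}

\subsubsection{Notation and preliminaries}

Let $\mathbb L=\prod_jL_j\mathbb Z$, $\mathcal C=\prod_j(0,L_j)$ and
$\mathbb T^N=\R^N/\mathbb L$. Inequalities between vector functions hold
in every component and at every point, and $\one=(1,\ldots,1)^{\mathsf T}$.
A function is \emph{positive} if all its components are positive
everywhere. Let $X$ be the space of continuous $\mathbb L$-periodic
functions $\R^N\to\R^m$, with the norm
$\|\bphi\|_\infty=\max_{i,x}|\phi_i(x)|$. Its nonnegative and positive
elements form the cones $X^+$ and $X^{++}$. Let $s(x)$ be the largest
real eigenvalue of $A(x)-I$, and let $s^*=\max_xs(x)$.

For $\mu\in\R^N$, put
\[
M_i(\mu)=\int_{\R^N}J_i(z)e^{\mu\cdot z}\dd z,\qquad
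(\mathcal J_\mu\bphi)_i(x)
=\int_{\R^N}J_i(z)e^{\mu\cdot z}\phi_i(x-z)\dd z,
\]
and $\mathcal L_\mu=\mathcal J_\mu-I+A$. The moment domain
$\mathcal I=\{\mu:M_i(\mu)<\infty\text{ for all }i\}$ contains $0$ and
may have empty interior. The weighted periodic value is
\[
\lambda_L^*(\mu)=\inf\{\lambda:\mathcal L_\mu\bphi\le\lambda\bphi
\text{ for some }\bphi\in X^{++}\}\qquad(\mu\in\mathcal I),
\]
and $\lambda_L^*(\mu)=+\infty$ for $\mu\notin\mathcal I$.

\subsubsection{Whole-space eigenvalues}

Let $\mathscr A_{\mathcal J}^+$ be the set of positive continuous
functions $\bphi$ on $\R^N$ for which $\mathcal J*\bphi$ is finite and
continuous. Let $\mathcal L^l$ be the operator \eqref{eq:L} on
$[-l,l]^N$, with functions extended by zero outside the cube. Define
\begin{align*}
\lambda^*&=\inf\{\lambda:\mathcal L\bphi\le\lambda\bphi
\text{ for some }\bphi\in\mathscr A_{\mathcal J}^+\},\\
\lambda'&=\sup\{\lambda:\mathcal L\bphi\ge\lambda\bphi
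\text{ for some positive }\bphi\in C_{\rm b}(\R^N,\R^m)\},\\
\lambda(l)&=\inf\{\lambda:\mathcal L^l\bphi\le\lambda\bphi
\text{ for some positive }\bphi\in C([-l,l]^N,\R^m)\},
\end{align*}
where $C_{\rm b}$ denotes bounded continuous functions.

\begin{theorem}[{\cite[Theorem~2.5]{VX}}]\label{thm:main}
Under (J) and (A), the following assertions hold.
\begin{enumerate}
\item[(i)] The function $\lambda_L^*:\R^N\to(-\infty,+\infty]$ is convex
and has a minimum point in $\mathcal I$. If
$1/(s^*-s)\notin L^1(\mathbb T^N)$, then it is strictly convex on
$\mathcal I$ and has only one minimum point.
\item[(ii)] $\lambda^*=\lim_{l\to\infty}\lambda(l)
=\min_{\mu\in\R^N}\lambda_L^*(\mu)$.
\item[(iii)] $\lambda'=\lambda_L^*(0)$.
\end{enumerate}
\end{theorem}

The proof uses only the following consequence of (J): the kernels are
nonnegative and integrable, and there are $j_0,R_0>0$ with
\begin{equation}\label{eq:J0}
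J_i(z)\ge j_0\qquad(|z|<R_0,\ i\in\Lambda).
\end{equation}
Thus the theorem remains true without continuity or pointwise decay of
the kernels.

\subsection{Proofs}

Fix $c$ so large that $B(x)=A(x)+(c-1)I$ has a positive diagonal for
every $x$. Then $B(x)$ is nonnegative and irreducible. Its spectral
radius is the continuous function $b(x)=s(x)+c$, with maximum
$b^*=s^*+c>0$. By Perron--Frobenius theory \cite[Chapter~8]{HJ}, all
entries of $B(x)^m$ are positive, $b(x)$ has a positive eigenvector, and
\begin{equation}\label{eq:PF}
B(x)v\le tv\ \text{ for some }v\in(0,\infty)^m
\quad\Longrightarrow\quad b(x)\le t.
\end{equation}

For every $\mu\in\R^N$, set
\[
T_\mu=\mathcal L_\mu+cI=\mathcal J_\mu+B,\qquad T=T_0,\qquad
r(\mu)=\lambda_L^*(\mu)+c.
\]
Both terms of $T_\mu$ are nonnegative. Hence $T_\mu$ is defined and
preserves order on Borel functions $\R^N\to[0,\infty]^m$, with the
convention $0\cdot\infty=0$. On such functions,
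\begin{equation}\label{eq:conj}
T(e^{-\mu\cdot x}\bphi)=e^{-\mu\cdot x}\,T_\mu\bphi.
\end{equation}
For $\mu\in\mathcal I$, the operator $T_\mu$ is bounded on $X$, and the
inequality $T_\mu\bphi\le\rho\bphi$ has a solution $\bphi\in X^{++}$ for
every $\rho>r(\mu)$ and for no $\rho<r(\mu)$.

\subsubsection{The periodic problem}

For $\bw\in X^+$, write $|\bw(x)|_1=\sum_iw_i(x)$ and
$\|\bw\|_1=\int_{\mathcal C}|\bw(x)|_1\dd x$.

\begin{lemma}\label{lem:positive}
Let $\mu\in\mathcal I$. Then $\mathcal J_\mu$ is compact on $X$, and
there are $n\ge1$ and $\eta>0$ such that
\begin{equation}\label{eq:doeblin}
T_\mu^n\bw\ge\eta\|\bw\|_1\one\qquad(\bw\in X^+).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
The weighted kernels are integrable, so compactness follows from the
continuity of translations in $L^1$ and the Arzel\`a--Ascoli theorem.
By \eqref{eq:J0}, they all dominate a continuous function $h\ge0$ that
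is positive for $|z|<R_0$. The $k$-fold convolution of $h$ is continuous
and positive for $|z|<kR_0$. If $kR_0>\operatorname{diam}\mathcal C$, we
therefore have
$(\mathcal J_\mu^k\bw)_i\ge\eta_1\int_{\mathcal C}w_i$ for some
$\eta_1>0$, first on $\overline{\mathcal C}$ and then everywhere by
periodicity. The entries of $B(x)^m$ have a common lower bound
$\eta_2>0$. Thus
$T_\mu^{m+k}\bw\ge B^m\mathcal J_\mu^k\bw\ge\eta_1\eta_2\|\bw\|_1\one$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $\mu\in\mathcal I$ and $r=r(\mu)$.
\begin{enumerate}
\item[(i)] We have $r\ge b^*$, and $r>b^*$ if
$1/(s^*-s)\notin L^1(\mathbb T^N)$.
\item[(ii)] If $r>b^*$, then $T_\mu\bphi=r\bphi$ for some
$\bphi\in X^{++}$.
\item[(iii)] For every $\rho<r$, there is $\bw\in X^{++}$ with
$T_\mu\bw\ge\rho\bw$.
\item[(iv)] For every $x\in\R^N$ and $i\in\Lambda$,
$\ \lim_{k\to\infty}\bigl[(T_\mu^k\one)_i(x)\bigr]^{1/k}=r$.
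\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
(i) Let $r<\rho\le r+1$, and take $\bphi\in X^{++}$ with
$T_\mu\bphi\le\rho\bphi$ and $\|\bphi\|_1=1$. By \eqref{eq:doeblin},
$\bphi\ge\eta\rho^{-n}\one$. Hence $\mathcal J_\mu\bphi\ge\kappa\one$,
where $\kappa=\eta(r+1)^{-n}\min_iM_i(\mu)>0$ is independent of $\rho$.
It follows that
\[
B(x)\bphi(x)\le\rho\bphi(x)-\kappa\one
\le\Bigl(\rho-\frac{\kappa}{|\bphi(x)|_1}\Bigr)\bphi(x).
\]
By \eqref{eq:PF}, $\rho-b(x)\ge\kappa/|\bphi(x)|_1>0$, and so
$\int_{\mathcal C}(\rho-b)^{-1}\le1/\kappa$. Letting $\rho\downarrow r$
gives $r\ge b^*$ and, by monotone convergence,
$1/(r-b)\in L^1(\mathbb T^N)$. If $r=b^*$, then $r-b=s^*-s$.

\smallskip\noindent
(ii) Let $r<\rho_1<\rho$. A super-solution in $X^{++}$ at level $\rho_1$
shows that $\|T_\mu^k\one\|_\infty=O(\rho_1^k)$. Thus
$\bu_\rho=\sum_{k\ge0}\rho^{-k-1}T_\mu^k\one$ belongs to $X^{++}$ and
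solves $T_\mu\bu_\rho=\rho\bu_\rho-\one$. Put
$\varepsilon_\rho=1/\|\bu_\rho\|_\infty$ and
$\bv_\rho=\varepsilon_\rho\bu_\rho\le\one$. Then
\[
T_\mu\bv_\rho=\rho\bv_\rho-\varepsilon_\rho\one
\le(\rho-\varepsilon_\rho)\bv_\rho,
\]
so $\varepsilon_\rho\le\rho-r$. Moreover,
$\bv_\rho=(\rho I-B)^{-1}(\mathcal J_\mu\bv_\rho+\varepsilon_\rho\one)$.
Since $r>b^*$, the inverse matrices converge uniformly as
$\rho\downarrow r$. By compactness of $\mathcal J_\mu$, a sequence of the
$\bv_\rho$ converges to some $\bphi\in X^+$ with $\|\bphi\|_\infty=1$ and
$T_\mu\bphi=r\bphi$. By \eqref{eq:doeblin}, $\bphi\in X^{++}$.

\smallskip\noindent
(iii) If $r>b^*$, use (ii). Otherwise $\rho<b^*$. Take $x_0$ with
$b(x_0)=b^*$ and a positive vector $e$ with $B(x_0)e=b^*e$. Set
\[
\bv(x)=\Bigl(\min_i\,(B(x)e-\rho e)_i\Bigr)_+e.
\]
Then $\bv\in X^+$, $\bv(x_0)\ne0$, and
$T_\mu\bv\ge B\bv\ge\rho\bv$. Applying $T_\mu^n$ and using
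\eqref{eq:doeblin}, we see that $\bw=T_\mu^n\bv$ has the required
properties.

\smallskip\noindent
(iv) For $0<\rho_1<r<\rho_2$, choose $\bw,\bphi\in X^{++}$ with
$T_\mu\bw\ge\rho_1\bw$ and $T_\mu\bphi\le\rho_2\bphi$, scaled so that
$\bw\le\one\le\bphi$. Then
$\rho_1^k\bw\le T_\mu^k\one\le\rho_2^k\bphi$ for all $k$. Take $k$th
roots and let $\rho_1,\rho_2\to r$.
\end{proof}

\subsubsection{Whole-space eigenvalues}

The existence of a minimum point, asserted in part~(i), is obtained in
the proof of part~(ii). That proof does not use part~(i).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)}]
Let $\mu_0,\mu_1\in\mathcal I$ and $0<t<1$. For $q=0,1$, suppose that
$\bphi^q\in X^{++}$ and $T_{\mu_q}\bphi^q\le\rho_q\bphi^q$. Put
\[
\mu_t=(1-t)\mu_0+t\mu_1,\qquad \rho_t=(1-t)\rho_0+t\rho_1,\qquad
v_i=(\phi_i^0)^{1-t}(\phi_i^1)^t.
\]
In the expression
\[
\frac{(T_{\mu_t}\bv)_i(x)}{v_i(x)}
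=\int_{\R^N}J_i(z)\Bigl[e^{\mu_t\cdot z}\frac{v_i(x-z)}{v_i(x)}\Bigr]\dd z
+\sum_jB_{ij}(x)\Bigl[\frac{v_j(x)}{v_i(x)}\Bigr],
\]
each bracket equals $\alpha^{1-t}\beta^t$, where $\alpha$ and $\beta$ are
the corresponding brackets for $(\mu_0,\bphi^0)$ and $(\mu_1,\bphi^1)$.
Since $\alpha^{1-t}\beta^t\le(1-t)\alpha+t\beta$, we get
$T_{\mu_t}\bv\le\rho_t\bv$. Thus $\mu_t\in\mathcal I$ and
$r(\mu_t)\le\rho_t$. Letting $\rho_q\downarrow r(\mu_q)$ proves
convexity.

Now let $1/(s^*-s)\notin L^1(\mathbb T^N)$ and $\mu_0\ne\mu_1$. By
Lemma~\ref{lem:periodic}(i)--(ii), we may take $\rho_q=r(\mu_q)$. Let
$i=1$ and let $x$ maximize $\phi_1^0/\phi_1^1$. For the bracket in the
integral, $\alpha/\beta\le e^{(\mu_0-\mu_1)\cdot z}$, so $\alpha<\beta$
on half of the ball $|z|<R_0$. The inequality between the means is
strict there. By \eqref{eq:J0}, the function
$\boldsymbol d=\rho_t\bv-T_{\mu_t}\bv\in X^+$ is nonzero. Apply
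\eqref{eq:doeblin} at $\mu_t$ and put $\bw=T_{\mu_t}^n\bv\in X^{++}$. Then
\[
\rho_t\bw-T_{\mu_t}\bw=T_{\mu_t}^n\boldsymbol d\ge\varepsilon\bw
\]
for some $\varepsilon>0$, and $r(\mu_t)\le\rho_t-\varepsilon$. This proves
strict convexity on $\mathcal I$, hence uniqueness of the minimum point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
The restriction of a positive super-solution to a smaller cube is a
super-solution there. Hence $\lambda(l)$ is nondecreasing and
$\lambda(l)\le\lambda^*$. If $\mu\in\mathcal I$ and $\bphi\in X^{++}$
satisfies $\mathcal L_\mu\bphi\le\lambda\bphi$, then by \eqref{eq:conj}
the function $e^{-\mu\cdot x}\bphi$ lies in $\mathscr A_{\mathcal J}^+$
and is a super-solution for $\mathcal L$ at level $\lambda$. Therefore
\begin{equation}\label{eq:easy}
\lim_{l\to\infty}\lambda(l)\le\lambda^*\le\inf_\mu\lambda_L^*(\mu)<\infty.
\end{equation}
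Put $\rho=c+\lim_l\lambda(l)$, and note that
$\rho\ge\min_{i,x}B_{ii}(x)>0$. It suffices to find $\mu\in\mathcal I$
with $r(\mu)\le\rho$: equality then holds in \eqref{eq:easy}, and the
infimum is attained at $\mu$.

\smallskip
\noindent Step 1. The contact point.
For each integer $l\ge1$, choose a positive continuous function $\bphi^l$
on $[-l,l]^N$, extended by zero to $\R^N$, such that
\begin{equation}\label{eq:super}
T\bphi^l\le(\rho+1/l)\bphi^l\qquad\text{on }[-l,l]^N.
\end{equation}
Let
\[
\theta_l(x)=\bigl(1-|x|^2/l^2\bigr)_+^l,
\]
and let $(i_l,x_l)$ maximize $\theta_l(x)/\phi_i^l(x)$ over
$\Lambda\times[-l,l]^N$. The maximum is positive, so $\xi_l=x_l/l$
satisfies $|\xi_l|<1$. Scale $\bphi^l$ so that $\phi_{i_l}^l(x_l)=1$.
For all $j\in\Lambda$ and $z\in\R^N$, maximality gives
\begin{equation}\label{eq:contact}
\phi_j^l(x_l+z)\ge\frac{\theta_l(x_l+z)}{\theta_l(x_l)}
=\Bigl(1-\frac{a_l(z)}{l}\Bigr)_+^l,\qquad
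a_l(z)=\frac{2\xi_l\cdot z+|z|^2/l}{1-|\xi_l|^2};
\end{equation}
when $x_l+z$ is outside the cube, both sides vanish. From now on we work
along a subsequence on which $i_l=i$ is constant, $\xi_l\to\xi$, and
$x_l\to x_*$ modulo $\mathbb L$, for some $x_*\in\R^N$.

\smallskip
\noindent Step 2. The weight.
We claim that $|\xi|<1$. The $i$th component of \eqref{eq:super} at $x_l$
gives
\begin{equation}\label{eq:onestep}
\int_{\R^N}J_i(z)\phi_i^l(x_l-z)\dd z\le\rho+1/l.
\end{equation}
Suppose that $|\xi|=1$. Whenever $\xi\cdot z>0$, we have
$a_l(-z)\to-\infty$. By \eqref{eq:contact} and Bernoulli's inequality,
$\phi_i^l(x_l-z)\ge1-a_l(-z)\to\infty$. In view of \eqref{eq:J0} and
Fatou's lemma, this contradicts \eqref{eq:onestep}. The claim follows,
and we set
\[
\mu=\frac{2\xi}{1-|\xi|^2}.
\]
For each fixed $z$, the right side of \eqref{eq:contact} now tends to
$e^{-\mu\cdot z}$, and $x_l+z$ lies in the cube for all large $l$.

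\smallskip
\noindent Step 3. The lower limit.
Define a Borel function $\boldsymbol\Phi:\R^N\to[0,\infty]^m$ by
\[
\Phi_j(x_*+z)=\liminf_l\phi_j^l(x_l+z).
\]
Then $\Phi_i(x_*)=1$ and
$\boldsymbol\Phi(x_*+z)\ge e^{-\mu\cdot z}\one$. By periodicity,
$B(x_l+z)\to B(x_*+z)$. Take the lower limit in \eqref{eq:super} at
$x_l+z$. Every term is nonnegative, so Fatou's lemma gives
$T\boldsymbol\Phi\le\rho\boldsymbol\Phi$ at every point. By
\eqref{eq:conj}, the function
$\bpsi(x)=e^{\mu\cdot(x-x_*)}\boldsymbol\Phi(x)$ satisfies
\[
\bpsi\ge\one,\qquad T_\mu\bpsi\le\rho\bpsi,\qquad\psi_i(x_*)=1.
\]
By induction $T_\mu^k\one\le\rho^k\bpsi$, and in particular
\begin{equation}\label{eq:growth}
(T_\mu^k\one)_i(x_*)\le\rho^k\qquad(k\ge1).
\end{equation}
Since $T_\mu^{m+1}\one\ge B^m\mathcal J_\mu\one$, the case $k=m+1$ gives
\[
\sum_j\bigl(B(x_*)^m\bigr)_{ij}M_j(\mu)\le\rho^{m+1}.
\]
All the matrix entries are positive, so $\mu\in\mathcal I$. Now
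\eqref{eq:growth} and Lemma~\ref{lem:periodic}(iv) give $r(\mu)\le\rho$,
as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)}]
The functions in Lemma~\ref{lem:periodic}(iii) with $\mu=0$ are
admissible in the definition of $\lambda'$, so $\lambda'+c\ge r(0)>0$.
Conversely, let $\bphi$ be positive, bounded and continuous, with
$T\bphi\ge\rho\bphi$ for some $\rho>0$. After scaling, $\bphi\le\one$,
and hence $\rho^k\bphi\le T^k\bphi\le T^k\one$ for all $k$.
Lemma~\ref{lem:periodic}(iv) gives $\rho\le r(0)$. Thus
$\lambda'+c=r(0)$.
\end{proof}

\end{document}
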